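\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\title{\bfseries Exact volumes of sets of positive maps \\ and the probability of complete positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We determine the fraction of the positive trace preserving maps of a qubit which are completely positive. With respect to the Hilbert--Schmidt measure it is exactly $1/10$. Equivalently, one tenth of the block-positive two-qubit operators of unit trace are states, and the rest are entanglement witnesses. This follows from a gamma function evaluation, valid in all dimensions, of the volume of the set of affine maps sending one Euclidean ball into another. For positive maps from a real qubit to a system with $n$ levels, the problem is to find the volume of the unit ball of the numerical radius. We solve this for every $n$, and obtain a product of binomial sums.
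\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem and main results}

The first object of this paper is the convex body
\begin{equation}\label{K}
 \mathcal K_{m,n}=\big\{(T,t)\in\R^{n\times m}\times\R^n:\ |Tx+t|\le 1 \text{ for all } x\in\R^m \text{ with } |x|\le 1\big\},
\end{equation}
where $m,n\ge1$ and $|\cdot|$ is the Euclidean norm. The case $m=n=3$ is basic to quantum information theory. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, a trace preserving linear map of the $2\times2$ Hermitian matrices has the form
\begin{equation}\label{Phi}
 \Phi(\I+x\cdot\sigma)=\I+(Tx+t)\cdot\sigma .
\end{equation}
The map is called positive if it preserves positive semi-definiteness, and this holds precisely when $(T,t)\in\mathcal K_{3,3}$. It describes a physical process, or channel, only if it is completely positive. By Choi's theorem \cite{Ch75}, this means that the matrix
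\begin{equation}\label{Choi}
 J_\Phi=\sum_{j,k=1}^2E_{jk}\otimes\Phi(E_{jk})
 =\frac12\Big(\I\otimes\I+\sum_{j=1}^3t_j\,\I\otimes\sigma_j+\sum_{j,k=1}^3T_{jk}\,\sigma_k^{\mathsf T}\otimes\sigma_j\Big)
\end{equation}
is positive semi-definite, the $E_{jk}$ being the matrix units. The correspondence $(T,t)\mapsto J_\Phi$ is an isometry for the Hilbert--Schmidt norm. So the Hilbert--Schmidt measure on maps is Lebesgue measure in $(T,t)$.

We ask for the probability that a positive map, drawn uniformly with respect to this measure, is completely positive. The volume of the set of channels is known \cite{LA18}, and what has been missing is the volume of $\mathcal K_{3,3}$. In Section~\ref{S2} we show that for all $m,n\ge1$
\begin{equation}\label{main1}
 \vol\mathcal K_{m,n}=(n+1)\,\pi^{n(m+1)/2}\,
 \frac{B\big(\frac{m(n+1)}2,\frac{n+1}2\big)}{B\big(\frac m2,\frac12\big)}
 \prod_{j=0}^{n-1}\frac{\Gamma\big(1+\frac j2\big)}{\Gamma\big(1+\frac{m+1+j}2\big)},
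\end{equation}
where $B$ is the beta function. The proof writes $\mathcal K_{m,n}$ as the region swept out by a one-parameter family of matrix balls, and the volume of each of these is a Selberg integral. In particular $\vol\mathcal K_{3,3}=4\pi^5/945$, which gives
\begin{equation}\label{tenth}
 \Pr\big(\Phi\text{ is completely positive}\ \big|\ \Phi\text{ is positive}\big)=\frac1{10}.
\end{equation}

In Section~\ref{S3} one of the two systems is allowed any number $n$ of levels, while the other is a real qubit. The unital positive maps then make up the set
\begin{equation}\label{W}
 \mathcal W_n=\{Y\in\C^{n\times n}:\ w(Y)\le1\},\qquad w(Y)=\max_{|u|=1}|u^\dagger Yu|,
\end{equation}
which is the unit ball of the numerical radius. Spectral factorisation converts its volume into an eigenvalue integral, and from this we obtain
\begin{equation}\label{main2}
 \vol\mathcal W_n=\pi^{n^2}\prod_{k=0}^{n-1}\frac{(n+k)!}{(2n+k)!}\,b_{n,k},
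 \qquad b_{n,k}=\sum_{i=k+1}^{2n-k-1}\binom{2n}{i}.
\end{equation}
A corollary is the exact probability that such a map is entanglement breaking, together with its large $n$ form. The volume of the set of positive maps from a complex qubit to a system with $n\ge3$ levels is not determined here.

\subsection{Context of the problem in quantum information theory}

Volume problems in this subject go back to \.Zyczkowski, Horodecki, Sanpera and Lewenstein \cite{ZHSL98}, who asked how likely a random state is to be separable. The Hilbert--Schmidt volume of the set of all states was found in \cite{ZS03}. For two qubits, Slater \cite{Sl07} conjectured that the separable fraction is $8/33$. The real analogue $29/64$ was established by Lovas and Andai \cite{LA17}, and the value $8/33$ itself by Huong and Khoi \cite{HK24}; see also \cite{ZJX25}.

The cone of positive maps is dual to the separable cone, and less is known about its volume. Szarek, Werner and \.Zyczkowski \cite{SWZ08} found the volume radius of the positive maps on $N\times N$ matrices up to constant factors. They concluded that completely positive maps are rare when $N$ is large. Klep, McCullough, \v{S}ivic and Zalar \cite{KMSZ19} reached a similar conclusion by comparing non-negative biquadratic forms with sums of squares. Both works give estimates rather than exact values.

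The exact question for a qubit was taken up by Jagadish, Srikanth and Petruccione \cite{JSP19}. They left it open, both for general and for unital maps, and treated the three-parameter family of Pauli maps, in which $t=0$ and $T$ is diagonal. There one compares a tetrahedron with a cube, and the fraction is $1/3$; see also \cite{Si19}. Our result (\ref{tenth}) answers their question for the full twelve-parameter family. We know of no earlier evaluation of $\vol\mathcal K_{3,3}$, or of $\vol\mathcal W_n$ for general $n$.

\section{Selberg integrals and positive maps between balls}
\label{S2}

In this section we recall the volume of the unit ball of the operator norm, and use it to prove (\ref{main1}). We then specialise to qubits.

\subsection{Matrix balls and the Selberg integral}

Write $\Delta(x)=\prod_{1\le j<k\le n}(x_k-x_j)$. Dividing a special case of the Selberg integral \cite{Se44} by its Laguerre limit (see \cite[Ch.~4]{Fo10}) gives, for $\alpha,\tau>0$,
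\begin{equation}\label{Sel}
 \frac{\int_{(0,1)^n}\prod_{l}x_l^{\alpha-1}\,|\Delta(x)|^{2\tau}\,dx}
 {\int_{(0,\infty)^n}\prod_{l}x_l^{\alpha-1}e^{-x_l}\,|\Delta(x)|^{2\tau}\,dx}
 =\prod_{j=0}^{n-1}\frac{\Gamma(1+j\tau)}{\Gamma(\alpha+1+(n+j-1)\tau)}.
\end{equation}
Let $\|\cdot\|$ be the operator norm, and let $\omega_{n,p}$ be the volume of $\{U\in\R^{n\times p}:\|U\|\le1\}$. For $n\le p$, Lebesgue measure induces on the eigenvalues of $UU^{\mathsf T}$ a multiple of $\prod_lx_l^{(p-n-1)/2}|\Delta(x)|\,dx$. Comparison with $\int e^{-\Tr UU^{\mathsf T}}dU=\pi^{np/2}$ therefore shows
\begin{equation}\label{omega}
 \omega_{n,p}=\pi^{np/2}\prod_{j=0}^{n-1}\frac{\Gamma(1+j/2)}{\Gamma(1+(p+j)/2)}.
\end{equation}
Both sides are symmetric in $n$ and $p$, so the restriction $n\le p$ can be dropped. In the same way, the case $\alpha=\tau=1$ of (\ref{Sel}) gives Hua's formula \cite{Hu63}
\begin{equation}\label{Hua}
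 \vol\{Y\in\C^{n\times n}:\|Y\|\le1\}=\pi^{n^2}\prod_{k=0}^{n-1}\frac{k!}{(n+k)!}.
\end{equation}
Here and below, the measure on $\C^{n\times n}$ is Lebesgue measure in the real and imaginary parts of the entries.

We will also use the fact that any norm $\nu$ on $\R^d$ satisfies, by homogeneity,
\begin{equation}\label{hom}
 \int_{\R^d}e^{-\nu^2}=\Gamma\Big(1+\frac d2\Big)\vol\{\nu\le1\},\qquad
 \int_{\R^d}\nu^2e^{-\nu^2}=\frac d2\,\Gamma\Big(1+\frac d2\Big)\vol\{\nu\le1\}.
\end{equation}

\subsection{Positive maps and a family of matrix balls}

Regard the pair $(T,t)$ as an $n\times(m+1)$ matrix $M$. Then $\mathcal K_{m,n}$ is the unit ball of the norm
\begin{equation}\label{N}
 N(M)=\max_{|x|\le1}|Tx+t|=\max_{|u|=1}\big(|T^{\mathsf T}u|+|t\cdot u|\big).
\end{equation}
For $0<\mu<1$ and $u\in\R^n$ define
\begin{equation}\label{h}
 q_u(\mu)=\frac{|T^{\mathsf T}u|^2}{\mu}+\frac{(t\cdot u)^2}{1-\mu},\qquad
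 h_M(\mu)=\max_{|u|=1}q_u(\mu)=\bigg\|\bigg[\frac{T}{\sqrt\mu}\ \ \frac{t}{\sqrt{1-\mu}}\bigg]\bigg\|^2 .
\end{equation}
The next lemma is a version of the well known S-lemma criterion for one ellipsoid to lie in another; compare the description by Loewy and Schneider \cite{LS75} of the maps preserving a Lorentz cone. We include a proof.

\begin{lemma}\label{L1}
Suppose $T\ne0$ and $t\ne0$. The function $h_M$ is convex, it tends to infinity at both ends of $(0,1)$, and its minimum equals $N(M)^2$.
\end{lemma}

\begin{proof}
Each $q_u$ is convex, and hence so is $h_M$. The bounds $h_M(\mu)\ge\|T\|^2/\mu$ and $h_M(\mu)\ge|t|^2/(1-\mu)$ give the behaviour at the ends. Thus $h_M$ has a minimum, at $\mu_*$ say. By the Cauchy--Schwarz inequality and its case of equality,
\begin{equation}\label{CS}
 \inf_{0<\mu<1}q_u(\mu)=\big(|T^{\mathsf T}u|+|t\cdot u|\big)^2 ,
\end{equation}
which shows $h_M(\mu_*)\ge N(M)^2$.

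The unit vectors maximising the quadratic form $u\mapsto q_u(\mu_*)$ are those of a subspace $E$. The left and right derivatives of $h_M$ at $\mu_*$ are the least and greatest values of $q_u'(\mu_*)$ over these vectors. So the least value is at most zero and the greatest is at least zero. Now $q_u'(\mu_*)$ is continuous and even in $u$, and the projective space of $E$ is connected. Therefore $q_u'(\mu_*)=0$ for some unit vector $u\in E$. For this $u$ the convex function $q_u$ is minimised at $\mu_*$, and (\ref{CS}) gives $h_M(\mu_*)=q_u(\mu_*)\le N(M)^2$.
\end{proof}

Up to a set of measure zero, $\mathcal K_{m,n}$ is thus the union over $\mu$ of the sets $\{M:h_M(\mu)\le1\}$. Each of these is a linear image of the operator norm ball. By convexity, a given matrix enters the family at most once as $\mu$ increases. The volume of the union can therefore be found by integrating the rate of entry, in the manner of the Kac--Rice formula.

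\begin{prop}\label{P1}
Let $a=m/2$, $b=1/2$ and $\varphi(x)=x^a(1-x)^b$. We have
\begin{equation}\label{double}
 \vol\mathcal K_{m,n}=\frac{n(a+b)\,\omega_{n,m+1}}{B(a,b)}
 \iint_{0<\mu<y<1}(y-\mu)\,\frac{\varphi(y)}{y(1-y)}\,\frac{\varphi(\mu)^n}{\mu(1-\mu)}\,d\mu\,dy .
\end{equation}
\end{prop}

\begin{proof}
Put $d=n(m+1)=2n(a+b)$, write $s_+=\max(s,0)$, and let $h_M'$ denote the right derivative. By Lemma~\ref{L1}, for almost every $M$ the locally Lipschitz function $e^{-h_M(\mu)}$ increases from $0$ to $e^{-N(M)^2}$, and is non-increasing afterwards. Hence
\[
 e^{-N(M)^2}=\int_0^1\big(-h_M'(\mu)\big)_+\,e^{-h_M(\mu)}\,d\mu .
\]
We integrate over $M$, using (\ref{hom}) on the left and Tonelli's theorem on the right, to obtain
\begin{equation}\label{sweep}
 \Gamma\Big(1+\frac d2\Big)\vol\mathcal K_{m,n}=\int_0^1d\mu\int_{\R^d}\big(-h_M'(\mu)\big)_+\,e^{-h_M(\mu)}\,dM .
\end{equation}

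Fix $\mu$, and change variables to the matrix $U=[\,T/\sqrt\mu\ \ t/\sqrt{1-\mu}\,]$ appearing in (\ref{h}). Then $h_M(\mu)=\|U\|^2$ and $dM=\varphi(\mu)^n\,dU$. For almost every $U$ the largest singular value is simple. Let $u\in\R^n$ and $v\in\R^{m+1}$ be corresponding unit singular vectors, so that $U^{\mathsf T}u=\|U\|v$, and set $y=v_1^2+\dots+v_m^2$. This gives
\[
 |T^{\mathsf T}u|^2=\mu y\,\|U\|^2,\qquad (t\cdot u)^2=(1-\mu)(1-y)\,\|U\|^2 .
\]
The maximum in (\ref{h}) is attained only at $\pm u$, and so
\begin{equation}\label{der}
 -h_M'(\mu)=-q_u'(\mu)=\|U\|^2\Big(\frac y\mu-\frac{1-y}{1-\mu}\Big)=\|U\|^2\,\frac{y-\mu}{\mu(1-\mu)} .
\end{equation}

Both $dU$ and $\|U\|$ are unchanged when $U$ is multiplied on the right by an orthogonal matrix, while $v$ is rotated. We may therefore average over $v$ uniformly distributed on the unit sphere of $\R^{m+1}$. The variable $y$ then has the beta density $y^{a-1}(1-y)^{b-1}/B(a,b)$. The inner integral in (\ref{sweep}) becomes
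\[
 \frac{\varphi(\mu)^n}{\mu(1-\mu)}\;\frac1{B(a,b)}\int_\mu^1(y-\mu)\frac{\varphi(y)}{y(1-y)}\,dy\;\int_{\R^d}\|U\|^2e^{-\|U\|^2}\,dU .
\]
According to (\ref{hom}), the last factor equals $(d/2)\Gamma(1+d/2)\,\omega_{n,m+1}$. This proves (\ref{double}).
\end{proof}

\subsection{Evaluation of the volume}

The two weights in (\ref{double}) are proportional to beta densities with parameters $(a,b)$ and $(na,nb)$. These have the same mean, and this is what reduces the double integral to a single beta function.

\begin{prop}\label{P2}
For all $m,n\ge1$ we have
\begin{equation}\label{V}
 \vol\mathcal K_{m,n}=(n+1)\,\omega_{n,m+1}\,\frac{B\big(\frac{m(n+1)}2,\frac{n+1}2\big)}{B\big(\frac m2,\frac12\big)},
\end{equation}
which by (\ref{omega}) is the evaluation (\ref{main1}).
\end{prop}

\begin{proof}
Let $x_0=a/(a+b)$ be the common mean. Differentiation shows
\[
 \varphi'(x)=(a+b)(x_0-x)\frac{\varphi(x)}{x(1-x)} .
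\]
Since $\varphi(0)=\varphi(1)=0$, it follows that
\[
 \int_\mu^1(y-x_0)\frac{\varphi(y)}{y(1-y)}\,dy=\frac{\varphi(\mu)}{a+b},\qquad
 \int_0^y(x_0-\mu)\frac{\varphi(\mu)^n}{\mu(1-\mu)}\,d\mu=\frac{\varphi(y)^n}{n(a+b)} .
\]
Write $y-\mu=(y-x_0)+(x_0-\mu)$ in (\ref{double}). Both resulting integrals converge absolutely. We integrate first over $y$ in the first, and first over $\mu$ in the second. Their sum is
\[
 \frac1{a+b}\Big(1+\frac1n\Big)\int_0^1\frac{\varphi(x)^{n+1}}{x(1-x)}\,dx=\frac{n+1}{n(a+b)}\,B\big((n+1)a,(n+1)b\big),
\]
and substitution in (\ref{double}) gives (\ref{V}).
\end{proof}

\begin{remark}
For $m=1$ the condition in (\ref{K}) reads $|t\pm T|\le1$, so the volume must be $2^{-n}\pi^n/\Gamma(1+n/2)^2$. This agrees with (\ref{V}). For example, both give $2$ when $n=1$ and $\pi^2/4$ when $n=2$.
\end{remark}

\subsection{Qubit maps and entanglement witnesses}
\label{S2.4}

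Lovas and Andai \cite[Theorems 1 and 2]{LA18} have shown that the completely positive maps (\ref{Phi}) have Hilbert--Schmidt volume $2\pi^5/4725$. For those which are also unital, meaning $t=0$, the nine-dimensional volume is $8\pi^4/945$.

\begin{corollary}\label{C1}
The positive trace preserving maps of a qubit have Hilbert--Schmidt volume $4\pi^5/945$, and the completely positive maps make up exactly $1/10$ of this volume. Among unital maps the corresponding fraction is $1/21$.
\end{corollary}

\begin{proof}
From (\ref{omega}) we have $\omega_{3,4}=\pi^6/45$. Also $B(6,2)=1/42$ and $B(3/2,1/2)=\pi/2$. Thus (\ref{V}) gives
\[
 \vol\mathcal K_{3,3}=4\cdot\frac{\pi^6}{45}\cdot\frac1{42}\cdot\frac2\pi=\frac{4\pi^5}{945}=10\cdot\frac{2\pi^5}{4725}.
\]
A unital map is positive if and only if $\|T\|\le1$, and $\omega_{3,3}=8\pi^4/45=21\cdot8\pi^4/945$.
\end{proof}

The fraction $1/10$ is unchanged if trace preservation is replaced by the single normalisation $\Tr J_\Phi=1$. The reason is the scaling which also makes the separability probability independent of the reduced state, as conjectured in \cite{MS15} and proved in \cite{LA17}. We state it in a form which will be used again in Section~\ref{S3}. Let $\mathcal H_n$ be the space of $n\times n$ Hermitian matrices.

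\begin{lemma}\label{L2}
Let $\mathcal C$ be a convex cone of tuples $(A_0,\dots,A_k)\in\mathcal H_n^{k+1}$ with $A_0\ge0$. Suppose that $\mathcal C$ is preserved by the simultaneous congruences $A_i\mapsto g^\dagger A_ig$, $g\in GL_n(\C)$, and let $v(\mathcal C)$ be the volume of its section $A_0=\I$. Then
\begin{equation}\label{filter}
 \int_{\mathcal C}e^{-\Tr A_0}\,dA_0\cdots dA_k=v(\mathcal C)\int_{A>0}e^{-\Tr A}(\det A)^{kn}\,dA .
\end{equation}
Moreover, the section $\Tr A_0=1$ has volume $c\,v(\mathcal C)$, where $c>0$ does not depend on $\mathcal C$.
\end{lemma}

\begin{proof}
The section over $A_0=A>0$ is the image of the section over $\I$ under congruence by $A^{1/2}$. This has Jacobian $(\det A)^n$ on each of the $k$ remaining copies of $\mathcal H_n$, which gives (\ref{filter}). By homogeneity, the left-hand side of (\ref{filter}) is also a fixed multiple of the volume of the section $\Tr A_0=1$.
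\end{proof}

A Hermitian operator on $\C^2\otimes\C^2$ is block-positive if its expectation in every product vector is non-negative. These operators are the Choi matrices of the positive maps, and those which are not positive semi-definite are the entanglement witnesses. A map is entanglement breaking when its Choi matrix is separable, and completely copositive when its composition with transposition is completely positive.

\begin{corollary}\label{C2}
A block-positive two-qubit operator of unit trace, chosen uniformly for the Hilbert--Schmidt measure, is an entanglement witness with probability $9/10$, an entangled state with probability $5/66$, and a separable state with probability $4/165$.

A uniformly chosen positive trace preserving qubit map is entanglement breaking with probability $4/165$. With probability $136/165$ it is neither completely positive nor completely copositive.
\end{corollary}

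\begin{proof}
Write an operator as $J=\frac12\sum_{i=0}^3A_i\otimes\sigma_i$, with $\sigma_0=\I$. Trace preservation is the condition $A_0=\I$, and $\Tr J=\Tr A_0$. The block-positive, positive semi-definite and separable cones all satisfy the hypotheses of Lemma~\ref{L2}, with $n=2$ and $k=3$. So the ratios of their volumes are the same in the two normalisations. Corollary~\ref{C1} gives the ratio $1/10$ for the first two cones. The theorem of Huong and Khoi \cite{HK24} says that the separable states fill $8/33$ of the volume of all two-qubit states, and $\frac1{10}\cdot\frac8{33}=\frac4{165}$.

Composition with transposition is an isometry, so completely copositive maps also have probability $1/10$. A qubit map has both properties exactly when its Choi matrix is separable \cite{HHH96}. The last probability is therefore $1-\frac2{10}+\frac4{165}$.
\end{proof}

\begin{remark}
Every positive qubit map is decomposable \cite{St63}. Hence for $N=2$ the five nested classes of maps studied in \cite{SWZ08} reduce to three: positive, completely positive and entanglement breaking. Their volumes are in the ratio $330:33:8$.
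\end{remark}

\begin{remark}
Lemma~\ref{L2} gives a direct check that the channel volume quoted from \cite{LA18} is in our normalisation. For the Hilbert--Schmidt measure on $\mathcal H_n$ one has the Wishart integral
\[
 \int_{A>0}e^{-\Tr A}(\det A)^s\,dA=(2\pi)^{n(n-1)/2}\prod_{j=0}^{n-1}(s+j)! ,
\]
so that $\int_{J>0}e^{-\Tr J}dJ=768\pi^6$. The map $A_0\mapsto\frac12A_0\otimes\I$ multiplies four-dimensional volume by $1/4$. The channels therefore have volume $768\pi^6/(\frac14\cdot2\pi\cdot6!\cdot7!)=2\pi^5/4725$.
\end{remark}

\section{Spectral factorisation and the numerical radius ball}
\label{S3}

The observables of a real qubit are the real symmetric $2\times2$ matrices, which are spanned by $\I,\sigma_1,\sigma_3$. A unital linear map $\Psi$ from this space to $\mathcal H_n$ is determined by the single complex matrix
\[
 Y=\Psi(\sigma_1)+i\Psi(\sigma_3).
\]
Applying $\Psi$ to the rank one matrices $\I+\sigma_1\cos\theta+\sigma_3\sin\theta$ shows that it is positive if and only if
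\begin{equation}\label{circ}
 \I+\tfrac12(zY+\bar zY^\dagger)\ge0\qquad\text{for all } |z|=1 .
\end{equation}
This is the condition $Y\in\mathcal W_n$.

By a theorem of Ando \cite{An73}, every such map extends to a completely positive map of a complex qubit. The subclass of interest is now that of the entanglement breaking maps $\Psi(A)=\sum_j\Tr(A\rho_j)E_j$. Here the $\rho_j$ are real density matrices, $E_j\ge0$ and $\sum_jE_j=\I$. In terms of $Y$ this reads $Y=\sum_jz_jE_j$ with $|z_j|\le1$. Such a matrix is a contraction, by the Cauchy--Schwarz inequality. Conversely, every unitary matrix has this form, and every contraction is the mean of two unitary matrices. So $\Psi$ is entanglement breaking if and only if $\|Y\|\le1$, and the volume of this class is given by (\ref{Hua}).

\subsection{Reduction to a matrix integral}

Let $\mathcal T_n$ be the open cone of pairs $(A,C)\in\mathcal H_n\times\C^{n\times n}$ such that $A+zC+\bar zC^\dagger$ is positive definite for all $|z|=1$. We use the degree one case of the matrix Fej\'er--Riesz theorem (see \cite{Ro68,DR10}). It states that for $(A,C)\in\mathcal T_n$ there is a polynomial $P(z)=P_0+zP_1$, invertible for $|z|\le1$, such that
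\[
 A+zC+\bar zC^\dagger=P(z)^\dagger P(z),\qquad |z|=1 ,
\]
and that $P$ is unique up to a constant unitary factor on the left. Put $R=P_0^\dagger P_0$ and $X=P_0^{-1}P_1$, and let $\mathcal S_n$ be the set of $n\times n$ complex matrices with all eigenvalues in the open unit disk $\mathbb D$. The theorem then says that
\begin{equation}\label{FR}
 (R,X)\mapsto(A,C)=(R+X^\dagger RX,\ RX)
\end{equation}
is a bijection from $\{R>0\}\times\mathcal S_n$ onto $\mathcal T_n$.

\begin{prop}\label{P3}
With $\lambda_1,\dots,\lambda_n$ the eigenvalues of $X$, we have
\begin{equation}\label{Xint}
 \vol\mathcal W_n=4^{n^2}\int_{\mathcal S_n}\frac{\prod_{j,k=1}^n(1-\lambda_j\bar\lambda_k)}{\det(\I+XX^\dagger)^{3n}}\,dX .
\end{equation}
\end{prop}

\begin{proof}
We evaluate $Z=\int_{\mathcal T_n}e^{-\Tr A}\,dA\,dC$ in two ways. Write $\gamma=\int_{A>0}e^{-\Tr A}(\det A)^{2n}dA$. After $C$ is split into its real and imaginary Hermitian parts, Lemma~\ref{L2} applies with $k=2$. By (\ref{circ}) the section $A=\I$ is $\{C:w(C)<1/2\}$, and so
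\begin{equation}\label{Z1}
 Z=4^{-n^2}\gamma\,\vol\mathcal W_n .
\end{equation}

Next we compute the Jacobian of (\ref{FR}). The map $(R,X)\mapsto(R,C)$ contributes $(\det R)^{2n}$. For fixed $C$ we have $A=R+C^\dagger R^{-1}C$, with differential $H\mapsto H-X^\dagger HX$ on $\mathcal H_n$. Its determinant equals that of its complexification, which is the same map acting on $\C^{n\times n}$. The eigenvalues of the latter are $1-\lambda_j\bar\lambda_k$, and for $X\in\mathcal S_n$ their product is positive. Hence
\[
 dA\,dC=(\det R)^{2n}\prod_{j,k=1}^n(1-\lambda_j\bar\lambda_k)\,dR\,dX .
\]
Finally, $\Tr A=\Tr RG$ with $G=\I+XX^\dagger$, and the substitution $R\mapsto G^{-1/2}RG^{-1/2}$ shows
\[
 \int_{R>0}e^{-\Tr RG}(\det R)^{2n}\,dR=\gamma\,(\det G)^{-3n}.
\]
Thus $Z$ is $\gamma$ times the integral in (\ref{Xint}). Comparison with (\ref{Z1}) gives the result.
\end{proof}

\subsection{Reduction to an eigenvalue integral}

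The denominator in (\ref{Xint}) is, apart from the exponent, the weight of the spherical ensemble \cite{Kr09}. We can therefore pass to the eigenvalues by the method used for that ensemble in \cite{FK09}. Write a matrix in Schur form as a unitary conjugate of $\Lambda+L$, with $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $L$ strictly upper triangular. For a non-negative function $f$ invariant under unitary conjugation one has (see \cite[Ch.~15]{Fo10})
\begin{equation}\label{Schur}
 \int f(X)\,dX=\frac{\pi^{n(n-1)/2}}{\prod_{j=1}^nj!}\int f(\Lambda+L)\,|\Delta(\lambda)|^2\,dL\,d^2\lambda_1\cdots d^2\lambda_n .
\end{equation}
The constant can be checked by taking $f(X)=e^{-\Tr XX^\dagger}$.

\begin{lemma}\label{L3}
With $X=\Lambda+L$, we have
\begin{equation}\label{tri}
 \int\frac{dL}{\det(\I+XX^\dagger)^{3n}}=\pi^{n(n-1)/2}\prod_{k=0}^{n-1}\frac{(2n)!}{(2n+k)!}\;\prod_{j=1}^n\frac1{(1+|\lambda_j|^2)^{2n+1}} .
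\end{equation}
\end{lemma}

\begin{proof}
Let $X_k$ be the top left $k\times k$ block of $X$, and put $G_k=\I+X_kX_k^\dagger$, with $\det G_0=1$. Let $v\in\C^{k-1}$ be the part of the last column of $X_k$ above the diagonal. Taking the Schur complement of the last diagonal entry of $G_k$ gives
\[
 \det G_k=(1+|\lambda_k|^2)\det G_{k-1}\Big(1+\frac{v^\dagger G_{k-1}^{-1}v}{1+|\lambda_k|^2}\Big).
\]
The substitution $v=(1+|\lambda_k|^2)^{1/2}G_{k-1}^{1/2}u$ has Jacobian $(1+|\lambda_k|^2)^{k-1}\det G_{k-1}$. Together with $\int_{\C^{k-1}}(1+|u|^2)^{-s}du=\pi^{k-1}\Gamma(s-k+1)/\Gamma(s)$, this shows
\[
 \int_{\C^{k-1}}\frac{dv}{(\det G_k)^{2n+k}}=\frac{\pi^{k-1}(2n)!}{(2n+k-1)!}\;\frac1{(1+|\lambda_k|^2)^{2n+1}}\;\frac1{(\det G_{k-1})^{2n+k-1}} .
\]
Applying this for $k=n,n-1,\dots,1$ gives (\ref{tri}).
\end{proof}

\subsection{Evaluation of the eigenvalue integral}

The extra product in (\ref{Xint}) combines with $|\Delta(\lambda)|^2$ to give a single Vandermonde determinant, in the eigenvalues and their reflections in the unit circle. Rotation invariance then factorises the integral. A similar pairing of columns occurs in Ginibre's quaternion ensemble \cite{Gi65}, where the reflection is in the real axis.

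\begin{lemma}\label{L4}
For any bounded measurable function $\psi$ on $(0,1)$,
\begin{equation}\label{disk}
 \int_{\mathbb D^n}|\Delta(\lambda)|^2\prod_{j,k=1}^n(1-\lambda_j\bar\lambda_k)\prod_{j=1}^n\psi(|\lambda_j|^2)\,d^2\lambda_j
 =n!\,\pi^n\prod_{k=0}^{n-1}\int_0^1\big(r^k-r^{2n-1-k}\big)\psi(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Take the Vandermonde determinant with rows $(1,x,\dots,x^{2n-1})$, where $x$ runs through $\lambda_1,\dots,\lambda_n,1/\bar\lambda_1,\dots,1/\bar\lambda_n$. Multiply row $n+j$ by $\bar\lambda_j^{2n-1}$ for each $j$. The value is then $(-1)^{n(n-1)/2}|\Delta(\lambda)|^2\prod_{j,k}(1-\lambda_j\bar\lambda_k)$. Reversing the order of the last $n$ columns removes the sign, and so
\begin{equation}\label{block}
 |\Delta(\lambda)|^2\prod_{j,k=1}^n(1-\lambda_j\bar\lambda_k)=
 \det\begin{bmatrix}[\lambda_j^{k}]&[\lambda_j^{2n-1-k}]\\[.3em] [\bar\lambda_j^{2n-1-k}]&[\bar\lambda_j^{k}]\end{bmatrix}.
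\end{equation}
In each block the rows are labelled by $j=1,\dots,n$ and the columns by $k=0,\dots,n-1$.

Expand the determinant as a sum over permutations. A term survives integration over the argument of $\lambda_j$ only if $\lambda_j$ and $\bar\lambda_j$ have the same exponent. Rows $j$ and $n+j$ must then use the two columns carrying the same label $k=k(j)$. Either both entries come from the diagonal blocks, giving $|\lambda_j|^{2k}$, or both come from the off-diagonal blocks, giving $|\lambda_j|^{2(2n-1-k)}$.

If the first choice is made for every $j$, the same permutation acts in both diagonal blocks and the sign is $+1$. Each use of the second choice is a transposition and changes the sign. Since $\int_{\mathbb D}|\lambda|^{2k}\psi(|\lambda|^2)\,d^2\lambda=\pi\int_0^1r^k\psi(r)\,dr$, each of the $n!$ bijections $j\mapsto k(j)$ contributes $\pi^n$ times the product in (\ref{disk}).
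\end{proof}

\begin{prop}\label{P4}
For every $n\ge1$, the volume of the numerical radius ball $\mathcal W_n$ is given by (\ref{main2}).
\end{prop}

\begin{proof}
By Lemma~\ref{L3}, the weight required in (\ref{disk}) is $\psi(r)=(1+r)^{-2n-1}$. Substitute $u=r/(1+r)$ and integrate by parts repeatedly. For $0\le l\le2n-1$ this gives
\[
 \int_0^1\frac{r^l\,dr}{(1+r)^{2n+1}}=\int_0^{1/2}u^l(1-u)^{2n-1-l}\,du=\frac{l!\,(2n-1-l)!}{4^n\,(2n)!}\sum_{i=l+1}^{2n}\binom{2n}i .
\]
Subtracting the case $l=2n-1-k$ from the case $l=k$, we find
\begin{equation}\label{rad}
 \int_0^1\frac{r^k-r^{2n-1-k}}{(1+r)^{2n+1}}\,dr=\frac{k!\,(2n-1-k)!}{4^n\,(2n)!}\,b_{n,k}.
\end{equation}
Combining (\ref{Xint}), (\ref{Schur}), (\ref{tri}), (\ref{disk}) and (\ref{rad}) shows
\[
 \vol\mathcal W_n=4^{n^2}\,\frac{n!\,\pi^{n^2}}{\prod_{j=1}^nj!}\prod_{k=0}^{n-1}\frac{k!\,(2n-1-k)!}{4^n\,(2n+k)!}\,b_{n,k}.
\]
The powers of $4$ cancel, and $n!\prod_{k=0}^{n-1}k!=\prod_{j=1}^nj!$. Since also $\prod_{k=0}^{n-1}(2n-1-k)!=\prod_{k=0}^{n-1}(n+k)!$, we arrive at (\ref{main2}).
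\end{proof}

\begin{remark}
The two volume formulas have a case in common. For $n=2$ write the real and imaginary Hermitian parts of $Y$ as $t_j\I+\sum_{k=1}^3T_{jk}\sigma_k$, $j=1,2$. Then $w(Y)\le1$ is the condition $(T,t)\in\mathcal K_{3,2}$, and $dY=16\,dT\,dt$. Proposition~\ref{P2} gives $16\vol\mathcal K_{3,2}=16\cdot7\pi^4/320=7\pi^4/20$. Proposition~\ref{P4}, whose proof is independent, gives $\pi^4\cdot\frac{2!\,3!}{4!\,5!}\cdot14\cdot6=7\pi^4/20$.
\end{remark}

\subsection{Probability of entanglement breaking}

Let $p_n$ be the probability that a uniformly chosen unital positive map from a real qubit to $\mathcal H_n$ is entanglement breaking. Equivalently, $p_n$ is the probability that a uniformly chosen matrix of numerical radius at most one is a contraction.

\begin{corollary}\label{C3}
We have
\begin{equation}\label{pn}
 p_n=\frac{\mathcal M_n}{\prod_{k=0}^{n-1}b_{n,k}},\qquad \mathcal M_n=\prod_{k=0}^{n-1}\frac{k!\,(2n+k)!}{((n+k)!)^2},
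\end{equation}
and in particular $p_1=1$, $p_2=5/21$, $p_3=49/3100$ and $p_4=297/982345$. As $n\to\infty$,
\begin{equation}\label{asym}
 \log p_n=-\Big(8\log2-\frac92\log3\Big)n^2+\kappa\sqrt n+o(\sqrt n),\qquad
 \kappa=-\int_0^\infty\log\operatorname{erf}(x)\,dx .
\end{equation}
\end{corollary}

\begin{proof}
Formula (\ref{pn}) is the ratio of (\ref{Hua}) to (\ref{main2}). With $H(n)=\prod_{k=0}^{n-1}k!$ we have $\mathcal M_n=H(n)^3H(3n)/H(2n)^3$. The standard expansion
\[
 \log H(n)=\tfrac12n^2\log n-\tfrac34n^2+\tfrac12n\log2\pi+O(\log n)
\]
then gives $\log\mathcal M_n=(\frac92\log3-6\log2)n^2+O(\log n)$.

For the denominator, let $S$ be binomially distributed with parameters $(2n,\frac12)$, and put $Q_j=\Pr(|S-n|\le j)$. Then $b_{n,k}=4^nQ_{n-1-k}$, and $Q_j=1$ for $j\ge n$. Hence
\begin{equation}\label{Q}
 \log\prod_{k=0}^{n-1}b_{n,k}=2n^2\log2+\sqrt n\int_0^\infty\log Q_{\lfloor x\sqrt n\rfloor}\,dx .
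\end{equation}
As $S$ has variance $n/2$, the central limit theorem gives $Q_{\lfloor x\sqrt n\rfloor}\to\operatorname{erf}(x)$ for each $x>0$.

It remains to dominate the integrand. For $x\ge1$, Chebyshev's inequality gives $Q_{\lfloor x\sqrt n\rfloor}\ge1-1/(2x^2)$, so the integrand is at most $1/x^2$ in absolute value. For $x<1$ we use the unimodality of the binomial distribution, which implies that $Q_j/(2j+1)$ is non-increasing in $j$. Together with $Q_{\lfloor\sqrt n\rfloor}\ge1/2$, this gives $Q_{\lfloor x\sqrt n\rfloor}\ge x/6$. By dominated convergence the integral in (\ref{Q}) tends to $-\kappa$, and (\ref{asym}) follows.
\end{proof}

\begin{remark}
The integer $\mathcal M_n$ is MacMahon's number of plane partitions in an $n\times n\times n$ box. It follows from (\ref{asym}) that the ratio of the volume radius of the numerical radius ball to that of the operator norm ball converges to $16/3^{9/4}=1.3508\ldots$. The classical inequalities $w(Y)\le\|Y\|\le2w(Y)$ place this ratio only between $1$ and $2$.
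\end{remark}

\end{document}
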